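\documentclass[11pt,leqno]{article}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Corollary*}{Corollary}
\newtheorem*{Theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{{\mathbb{Z}_p}}
\newcommand{\Qp}{{\mathbb{Q}_p}}
\newcommand{\DZ}{\Delta_{\Zp}}
\newcommand{\NZ}{\nabla_{\Zp}}
\newcommand{\Wa}{W_\mathrm{aff}}
\newcommand{\jh}{\hat{\jmath}}
\newcommand{\JSF}{\mathrm{JSF}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
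\DeclareMathOperator{\lcm}{lcm}

\title{Length and layers of Jantzen filtrations of Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple algebraic group in characteristic $p>0$. We prove a `comparison formula' for the lengths of the Jantzen filtrations of two Weyl modules, with no restriction on $p$ or on the highest weights. For adjacent alcoves, it removes the factor $2$ from the bound that J.~Gruber obtained from his recursion for the sum formula. We also give a `length formula', which determines the length for every weight up to an error bounded in terms of the root system, and exactly for many weights. Finally, we show that the layers of the filtration do not follow the pattern predicted by Jantzen's conjecture, however large $p$ is. For $\mathrm{SL}_n$ with $n\geq4$ and $p>2n$, there is a Weyl module with $p$-regular highest weight in the Jantzen region whose layers are not all semisimple and are not given by Kazhdan-Lusztig polynomials.
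\end{abstract}

\section*{Introduction}

A Weyl module $\Delta(\lambda)$ for a simple algebraic group $G$ in characteristic $p$ carries its \emph{Jantzen filtration}
\[ \Delta(\lambda)=\Delta(\lambda)^0\supseteq\Delta(\lambda)^1\supseteq\Delta(\lambda)^2\supseteq\cdots . \]
Most of what is known about it comes from the sum formula for $\JSF_\lambda=\sum_{i>0}\ch\Delta(\lambda)^i$. This sum does not directly reveal the individual layers, or even the \emph{length}
\[ j(\lambda)=\max\{i\geq0\mid\Delta(\lambda)^i\neq0\}. \]

Suppose for the moment that $p$ is at least the Coxeter number $h$. Let $\lambda$ be a weight in the fundamental alcove $C$, and let $x\cdot C$ and $xs\cdot C$ be adjacent dominant alcoves with $x<xs$ and $xsx^{-1}=s_{\beta,m}$. In \cite[Theorem 4.1]{Gru}, J.~Gruber proved the recursion formula
\[ \JSF_{xs}=\nu_p(mp)\cdot N_x+\JSF_x\cdot s \]
in the anti-spherical module. From a module theoretic version of it, he deduced that
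\[ j(xs\cdot\lambda)\leq 2\cdot j(x\cdot\lambda)+\nu_p(mp), \]
and he observed that the factor $2$ would disappear under Jantzen's conjecture \cite[Corollary 5.11 and Remark 5.12]{Gru}. With $n_\alpha(\lambda)=\langle\lambda+\rho,\alpha^\vee\rangle$, the same paper records H.H.~Andersen's bound $j(\lambda)\leq\sum_{\alpha\in\Phi^+}\nu_p\big((n_\alpha(\lambda)-1)!\big)$ for arbitrary dominant weights \cite[Remark 5.13]{Gru}. These are the best general bounds that we know of.

In this paper, we ask how much of the recursion holds for the filtration itself. For the length, we need no assumption on $p$ or on the weights. The results are simplest in terms of the \emph{normalized length}
\[ \jh(\lambda)=j(\lambda)+\sum_{\alpha\in\Phi^+}\nu_p\big(n_\alpha(\lambda)\big), \]
which equals $j(\lambda)$ when $\lambda$ is $p$-regular.
\medskip

\noindent\textbf{Comparison formula.} \textit{For all dominant weights $\lambda$ and $\mu$, we have
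\[ \jh(\mu)\leq\jh(\lambda)+\sum_{\alpha\in\Phi^+}~\sum_{n_\alpha(\lambda)<k\leq n_\alpha(\mu)}\nu_p(k). \]}

For adjacent alcoves, this gives the inequality suggested by Jantzen's conjecture, together with a lower bound. Both inequalities are attained (Remark \ref{rem:sharp}).

\begin{Corollary*}
For $\lambda\in C$ and $x$, $s$, $m$ as above, we have $j(x\cdot\lambda)\leq j(xs\cdot\lambda)\leq j(x\cdot\lambda)+\nu_p(mp)$.
\end{Corollary*}

Andersen's bound grows linearly with $\lambda$. Our second result shows that the true growth is logarithmic.
\medskip

\noindent\textbf{Length formula.} \textit{For every dominant weight $\lambda$, we have
\[ 0\leq\sum_{\alpha\in\Phi^+}\lfloor\log_p n_\alpha(\lambda)\rfloor-\jh(\lambda)\leq|\Phi^+|\cdot\lceil2\log_p(h-1)\rceil. \]
The difference is zero if no $n_\alpha(\lambda)$ lies in an interval $[\,p^r,(h-1)^2p^r)$ with $r\geq1$. It is also zero if all $n_\alpha(\lambda)$ lie in a single interval $[\,p^r,p^{r+1})$.}
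\medskip

The natural strengthening of Gruber's formula would be a recursion for the individual layers. Jantzen's conjecture \cite[II.C.9]{Jan} would provide one: by a theorem of Andersen \cite[Theorem 2.4]{And87}, it implies that the multiplicities in the layers are coefficients of inverse parabolic Kazhdan-Lusztig polynomials. In particular, $L(y\cdot\lambda)$ could occur in the $i$-th layer of $\Delta(x\cdot\lambda)$ only if $i\equiv\ell(x)-\ell(y)\pmod 2$. The conjecture implies Lusztig's character formula, so one would expect it only for large $p$ and in the \emph{Jantzen region}, where $n_\alpha\leq p(p-h+2)$ for all $\alpha\in\Phi^+$. We show that it fails there too.

\begin{Theorem*}
Let $G=\mathrm{SL}_n$ with $n\geq4$ and $p>2n$, and let $\lambda\in C$ be a weight. There are dominant alcoves $x\cdot C$ and $y\cdot C$ with $x\cdot C$ in the Jantzen region and $\ell(x)-\ell(y)=3$, such that the layer $\Delta(x\cdot\lambda)^2/\Delta(x\cdot\lambda)^3$ has $L(y\cdot\lambda)$ as a composition factor and is not semisimple.
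\end{Theorem*}

The comparison formula rests on the norm and the denominator of certain highest weight vectors in tensor products, which we study in Section \ref{sec:extremal}. The norm is known. Formulas of this kind go back to J.C.~Jantzen \cite{Jan74} and follow from the theory of dynamical Weyl groups \cite{EV}; see also the clasp conjecture in \cite{Eli,MS}. Tensor products were used in \cite{FLT} to compare the Jantzen filtrations of $\Delta(\lambda)$ and $\Delta(\lambda+\mu)$ under a splitting hypothesis, which we do not need. The upper bound in the length formula is a refinement of Andersen's argument. The counterexample is a modular counterpart of G.~Williamson's discovery that the Jantzen filtration of a Verma module for $\mathfrak{sl}_4(\mathbb{C})$ can depend on the direction of deformation \cite[Section 8]{Wil}.

Two questions remain open. We do not determine $j(\lambda)$ exactly for all weights, and we do not know whether $\nu_p(mp)$ can be replaced by $1$ in the corollary outside the lowest $p^2$-alcove.

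\section*{Notation}

Let $G$ be a simply connected simple algebraic group over an algebraically closed field $\F$ of characteristic $p>0$. We write $X\supseteq X^+$ for the weights and the dominant weights, $\Phi\supseteq\Phi^+\supseteq\Pi$ for the roots, the positive roots and the simple roots, and $W$ for the Weyl group, with longest element $w_0$. Every positive coroot $\alpha^\vee$ is a sum of $\langle\rho,\alpha^\vee\rangle\leq h-1$ simple coroots. The $p$-adic valuation is denoted by $\nu_p$.

The affine Weyl group $\Wa$ acts by the $p$-dilated dot action, and $s_{\beta,m}$ is the reflection in the hyperplane $n_\beta=mp$. Let $\Wa^+$ be the set of $x\in\Wa$ such that all $n_\alpha$ with $\alpha\in\Phi^+$ are positive on $x\cdot C$. If such an alcove is given by the inequalities $(k_\alpha-1)p<n_\alpha<k_\alpha p$, then $\ell(x)=\sum_{\alpha}(k_\alpha-1)$, and its \emph{upper closure} is given by $(k_\alpha-1)p<n_\alpha\leq k_\alpha p$.

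Let $G_\Zp$ be the split form of $G$ over $\Zp$, and let $\g$ be its Lie algebra over $\Qp$, with Chevalley root vectors $e_\alpha,f_\alpha$ for $\alpha\in\Phi^+$. A \emph{lattice} is a $G_\Zp$-module that is free of finite rank over $\Zp$. For $\lambda\in X^+$, let $V(\lambda)$ be the simple $\g$-module with highest weight vector $v_\lambda$, and let $(-,-)$ be its contravariant form with $(v_\lambda,v_\lambda)=1$. Tensor products carry the product form, and adjoints are taken with respect to these forms. The lattice generated by $v_\lambda$ is $\DZ(\lambda)$ and its dual lattice is $\NZ(\lambda)\supseteq\DZ(\lambda)$. Their reductions over $\F$ are the Weyl module $\Delta(\lambda)$ and the induced module $\nabla(\lambda)$, and $L(\lambda)$ is the simple head of $\Delta(\lambda)$.

\section{Filtrations and lattices}\label{sec:lattices}

The submodule $\Delta(\lambda)^i$ is spanned by the image of $\DZ(\lambda)\cap p^i\NZ(\lambda)$. Hence $\dim\Delta(\lambda)^i_\eta$ is the number of elementary divisors of the Gram matrix of $\DZ(\lambda)_\eta$ that are divisible by $p^i$; see \cite[II.8.18]{Jan}. In particular,
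\[ j(\lambda)=\min\{k\geq0\mid p^k\NZ(\lambda)\subseteq\DZ(\lambda)\}. \]
We record the multiplicities in the layers in the polynomial
\[ [\Delta(\lambda):L(\mu)]_q=\sum_{i\geq0}\,[\Delta(\lambda)^i/\Delta(\lambda)^{i+1}:L(\mu)]\cdot q^i. \]

We use three standard facts about lattices.
\begin{itemize}
\item If $M$ has a Weyl filtration and $N$ has a good filtration, then $\mathrm{Ext}^1_{G_\Zp}(M,N)=0$ \cite[II.B.4]{Jan}.
\item The lattice $\DZ(\lambda)\otimes\DZ(\mu)$ has a Weyl filtration, by \cite{Mat} and \cite[II.B.9]{Jan}.
\item There is a tilting lattice $T_\Zp(\mu)$ with highest weight $\mu$ of multiplicity one \cite[II.E.20]{Jan}. The inclusion of $\DZ(\mu)$ in $\NZ(\mu)$ factors as $\DZ(\mu)\hookrightarrow T_\Zp(\mu)\twoheadrightarrow\NZ(\mu)$, where the first map has torsion-free cokernel and the kernel of the second map has a good filtration.
\end{itemize}
They yield the criterion behind all of our inequalities.

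\begin{Lemma}\label{lem:factor}
Let $\mu\in X^+$ and $0\neq c\in\Zp$. If multiplication by $c$ on $\NZ(\mu)$ factors through a lattice with a Weyl filtration, then $j(\mu)\leq\nu_p(c)$.
\end{Lemma}
\begin{proof}
Let $\varphi\colon\NZ(\mu)\to M$ and $\psi\colon M\to\NZ(\mu)$ be such a factorization. By the vanishing of $\mathrm{Ext}^1$, the map $\psi$ lifts to $\tilde\psi\colon M\to T_\Zp(\mu)$. The image of $\tilde\psi\circ\varphi$ lies in the unique copy of $V(\mu)$ in $T_\Zp(\mu)\otimes\Qp$, and this copy meets $T_\Zp(\mu)$ in $\DZ(\mu)$. Projecting back to $\NZ(\mu)$, we obtain $c\cdot\NZ(\mu)\subseteq\DZ(\mu)$.
\end{proof}

For $\Sigma\subseteq\Pi$, let $j_\Sigma(\mu)$ be the least $k\geq0$ such that $p^k\NZ(\mu)_\eta\subseteq\DZ(\mu)_\eta$ for all $\eta\in\mu-\Z\Sigma$. This is the length of the Jantzen filtration of the Weyl module of highest weight $\mu$ for the Levi subgroup attached to $\Sigma$; see \cite[II.5.21]{Jan}. Thus $j_\Pi=j$. Since Steinberg modules are simple \cite[II.3.18]{Jan}, we have
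\begin{equation}\label{eq:Steinberg}
j_\Sigma(\mu)=0\qquad\text{if } n_\beta(\mu)=p^r\text{ for some } r\geq0 \text{ and all }\beta\in\Sigma.
\end{equation}

\section{Extremal vectors in tensor products}\label{sec:extremal}

Let $\gamma\in X^+$ and $V=V(\gamma)$. For $\xi\in W\gamma$, choose a generator $t_\xi$ of $\DZ(\gamma)_\xi$ with $(t_\xi,t_\xi)=1$; it is unique up to sign. If $\alpha\in\Pi$ and $k=\langle\xi,\alpha^\vee\rangle\geq0$, then no $\xi+i\alpha$ with $i>0$ is a weight of $V$, and $f_\alpha^kt_\xi=\pm k!\cdot t_{s_\alpha\xi}$. We set $I(\xi)=\{\alpha\in\Phi^+\mid\langle\xi,\alpha^\vee\rangle<0\}$ and, for $\eta\in X$,
\[ P_\xi(\eta)=\prod_{\alpha\in I(\xi)}\prod_{i=1}^{-\langle\xi,\alpha^\vee\rangle}\big(n_\alpha(\eta)-i\big),\qquad
Q_\xi(\eta)=\prod_{\alpha\in I(\xi)}\prod_{i=1}^{-\langle\xi,\alpha^\vee\rangle}\big(n_\alpha(\eta)-i+1\big). \]
Let $\n$ be the span of the $f_\alpha$, and let $M(\eta)=U(\n)m_\eta$ be the Verma module of highest weight $\eta$. Write $U_\Zp\subseteq U(\n)$ for the $\Zp$-subalgebra generated by all $f_\alpha$, without divided powers. We call a vector \emph{singular} if all $e_\alpha$ annihilate it.

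The next lemma is an integral form of the construction of the dynamical Weyl group through embeddings of Verma modules \cite{EV}.

\begin{Lemma}\label{lem:Verma}
For all $\eta\in X$ and $\xi\in W\gamma$, there is a singular vector $z\in U_\Zp m_\eta\otimes\DZ(\gamma)$ of weight $\eta+\xi$ such that
\begin{align}
z&\equiv P_\xi(\eta)\cdot m_\eta\otimes t_\xi\quad\text{modulo }(\n M(\eta))\otimes V,\label{eq:P}\\
z&\equiv Q_\xi(\eta)\cdot m_\eta\otimes t_\xi\quad\text{modulo }\n\big(M(\eta)\otimes V\big).\label{eq:Q}
\end{align}
\end{Lemma}
\begin{proof}
We use induction on $|I(\xi)|$. For $\xi=\gamma$, take $z=m_\eta\otimes t_\gamma$. Now assume that the claim holds for $\xi$ and all $\eta$, and let $\alpha\in\Pi$ with $k=\langle\xi,\alpha^\vee\rangle>0$. Write $s=s_\alpha$ and $f=f_\alpha$, and choose signs so that $f^kt_\xi=k!\cdot t_{s\xi}$. We have $I(s\xi)=sI(\xi)\sqcup\{\alpha\}$, and we must prove the claim for $s\xi$.

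First let $\eta\in X$ with $a=n_\alpha(\eta)>0$, and put $b=a+k$. The vector $m'=f^am_\eta$ generates a submodule $M'\cong M(s\cdot\eta)$. If $z$ is a vector as in the claim, then $z'=f^bz$ is singular of weight $s\cdot\eta+s\xi$. As $f$ acts locally nilpotently on $(M(\eta)/M')\otimes V$ and $\langle\eta+\xi,\alpha^\vee\rangle=b-1$, the image of $z'$ in this quotient is zero. The PBW theorem gives $U_\Zp m_\eta\cap M'=U_\Zp m'$, so $z'\in U_\Zp m'\otimes\DZ(\gamma)$.

Let $\mathfrak u$ be the ideal of $\n$ spanned by the $f_\beta$ with $\beta\neq\alpha$, and let $R=\Qp[f]m_\eta\otimes V$. Since $M(\eta)$ is free over $U(\mathfrak u)$ on $\Qp[f]m_\eta$, there are two $f$-stable decompositions
\[ M(\eta)\otimes V=R\oplus\big((\mathfrak uM(\eta))\otimes V\big)=R\oplus\mathfrak u\big(M(\eta)\otimes V\big). \]
They restrict to the analogous decompositions of $M'\otimes V$. The weight space $R_{\eta+\xi}$ is spanned by $m_\eta\otimes t_\xi$. By \eqref{eq:P} and \eqref{eq:Q}, the two components of $z$ in $R$ are therefore $P_\xi(\eta)$ and $Q_\xi(\eta)$ times this vector. Hence the two components of $z'$ are $P_\xi(\eta)$ and $Q_\xi(\eta)$ times
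\[ f^b(m_\eta\otimes t_\xi)=\sum_{i=0}^k\binom bi f^{k-i}m'\otimes f^it_\xi. \]
Modulo $(\n M')\otimes V$, this sum equals $k!\binom bk\, m'\otimes t_{s\xi}$. Modulo $\n(M'\otimes V)$, it equals
\[ \sum_{i=0}^k(-1)^{k-i}\binom bi\, m'\otimes f^kt_\xi=k!\binom{b-1}k\, m'\otimes t_{s\xi}. \]
On the other hand, $n_\alpha(s\cdot\eta)=-a$ and $n_{s\beta}(s\cdot\eta)=n_\beta(\eta)$, so
\[ P_{s\xi}(s\cdot\eta)=(-1)^kk!\binom bk P_\xi(\eta)\qquad\text{and}\qquad Q_{s\xi}(s\cdot\eta)=(-1)^kk!\binom{b-1}k Q_\xi(\eta). \]
Thus $(-1)^kz'$ proves the claim for the pair $(s\cdot\eta,s\xi)$. This covers all pairs $(\eta',s\xi)$ with $n_\alpha(\eta')<0$.

For arbitrary $\eta'\in X$, we pass to a $p$-adic limit. Identify every Verma module with $U(\n)$. The vector that we seek then lies in a fixed weight component of $U_\Zp\otimes\DZ(\gamma)$, which is compact. The conditions on it are polynomial equations in $\eta'$ and in its coordinates. They have a solution $z_r$ for $\eta'-p^r\rho$ when $r$ is large, and any limit point of the sequence $(z_r)$ is a solution for $\eta'$.
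\end{proof}

Now let $\lambda,\mu\in X^+$, put $\xi=\lambda-\mu$ and let $\gamma$ be the dominant $W$-conjugate of $\xi$. Then $I(\xi)$ consists of the $\alpha\in\Phi^+$ with $n_\alpha(\lambda)<n_\alpha(\mu)$, and we define
\[ \kappa_\mu^\lambda=\prod_{\alpha\in I(\lambda-\mu)}\frac{n_\alpha(\mu)}{n_\alpha(\lambda)}. \]

\begin{Proposition}\label{prop:u}
There is a unique singular vector $u_\mu^\lambda\in V(\mu)\otimes V(\gamma)$ of weight $\lambda$ whose component in $v_\mu\otimes V(\gamma)$ is $v_\mu\otimes t_\xi$. Let $d_\mu^\lambda$ be the least $d\geq0$ with $p^du_\mu^\lambda\in\DZ(\mu)\otimes\DZ(\gamma)$. Then:
\begin{enumerate}
\item[(a)] $u_\mu^\lambda\in\NZ(\mu)\otimes\DZ(\gamma)$ and $(u_\mu^\lambda,u_\mu^\lambda)=\kappa_\mu^\lambda$;
\item[(b)] $d_\mu^\lambda\leq\sum_{\alpha\in\Phi^+}\sum_{n_\alpha(\lambda)\leq k<n_\alpha(\mu)}\nu_p(k)$;
\item[(c)] if $\Sigma\subseteq\Pi$ and $I(\xi)\subseteq\Z\Sigma$, then $d_\mu^\lambda\leq j_\Sigma(\mu)$.
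\end{enumerate}
\end{Proposition}
\begin{proof}
The number $P_\xi(\mu)=\prod_\alpha\prod_{n_\alpha(\lambda)\leq k<n_\alpha(\mu)}k$ is non-zero. Take $z$ from Lemma \ref{lem:Verma} with $\eta=\mu$, and let $u$ be the image of $z/P_\xi(\mu)$ in $V(\mu)\otimes V(\gamma)$. This proves existence and (b). A singular vector is orthogonal to $\n(V(\mu)\otimes V(\gamma))$, so \eqref{eq:Q} yields
\[ (u,u)=\frac{Q_\xi(\mu)}{P_\xi(\mu)}\cdot(u,v_\mu\otimes t_\xi)=\kappa_\mu^\lambda. \]

Next let $U^+$ be the unipotent subgroup for $\Phi^+$. Over $\Qp$ or $\F$, consider a non-zero $U^+$-invariant vector $\sum_ia_i\otimes b_i$ in $\nabla(\mu)\otimes\Delta(\gamma)$, where the $b_i$ form a basis of weight vectors. If $b_i$ has minimal weight subject to $a_i\neq0$, then $a_i$ is $U^+$-invariant and hence a multiple of $v_\mu$ \cite[II.2.2]{Jan}. So the vector has a non-zero component in $v_\mu\otimes\Delta(\gamma)$. Over $\Qp$, this proves uniqueness. Now let $k\geq0$ be minimal with $p^ku\in\NZ(\mu)\otimes\DZ(\gamma)$. The reduction of $p^ku$ is non-zero, so that of $p^kv_\mu\otimes t_\xi$ is non-zero too. Thus $k=0$, which completes (a).

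In the situation of (c), let $\xi'$ be the conjugate of $\xi$ under $\langle s_\beta\mid\beta\in\Sigma\rangle$ that is dominant for $\Sigma$. This group permutes $\Phi^+\setminus\Z\Sigma$, so $\xi'$ is dominant. Hence $\xi'=\gamma$ and $\gamma-\xi\in\Z\Sigma$. If $u$ has a non-zero component in $V(\mu)_{\mu-\delta}\otimes V(\gamma)_{\xi+\delta}$, then $0\leq\delta\leq\gamma-\xi$ and therefore $\delta\in\Z\Sigma$. Now (c) follows from (a).
\end{proof}

\section{The comparison formula}\label{sec:comparison}

We now combine the vectors $u_\mu^\lambda$ and $u_\lambda^\mu$ to produce a factorization as in Lemma \ref{lem:factor}.

\begin{Proposition}\label{prop:key}
For all $\lambda,\mu\in X^+$, we have $j(\mu)\leq j(\lambda)+d_\mu^\lambda+\nu_p(\kappa_\lambda^\mu)$.
\end{Proposition}
\begin{proof}
Keep $\xi$ and $\gamma$ as above and write $d=d_\mu^\lambda$. The dominant conjugate of $\mu-\lambda$ is $\gamma'=-w_0\gamma$, and $\NZ(\gamma)^*\cong\DZ(\gamma')$.

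There is a homomorphism $\DZ(\lambda)\to\DZ(\mu)\otimes\DZ(\gamma)$ with $v_\lambda\mapsto p^du_\mu^\lambda$. Its adjoint is a homomorphism $\NZ(\mu)\otimes\NZ(\gamma)\to\NZ(\lambda)$ with $v_\mu\otimes t_\xi\mapsto p^dv_\lambda$. Moving the factor $\NZ(\gamma)$ to the other side, we obtain
\[ \varphi\colon\NZ(\mu)\longrightarrow\NZ(\lambda)\otimes\DZ(\gamma'). \]
The vector $\varphi(v_\mu)$ is singular, and its component in $v_\lambda\otimes\DZ(\gamma')$ is $p^dv_\lambda\otimes t_{-\xi}$, up to a unit. By uniqueness, $\varphi(v_\mu)=p^du_\lambda^\mu$, up to a unit.

By Proposition \ref{prop:u}(a), there is also a homomorphism $\DZ(\mu)\to\NZ(\lambda)\otimes\NZ(\gamma')$ with $v_\mu\mapsto u_\lambda^\mu$. Its adjoint
\[ \psi\colon\DZ(\lambda)\otimes\DZ(\gamma')\longrightarrow\NZ(\mu) \]
satisfies $\psi(u_\lambda^\mu)=\kappa_\lambda^\mu\cdot v_\mu$ after extension of scalars to $\Qp$.

The map $p^{j(\lambda)}\varphi$ takes values in $\DZ(\lambda)\otimes\DZ(\gamma')$, which has a Weyl filtration. Its composite with $\psi$ is a scalar of valuation $j(\lambda)+d+\nu_p(\kappa_\lambda^\mu)$, so the claim follows from Lemma \ref{lem:factor}.
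\end{proof}

\begin{Theorem}[Comparison formula]\label{thm:comparison}
For all $\lambda,\mu\in X^+$, we have
\[ \jh(\mu)\leq\jh(\lambda)+\sum_{\alpha\in\Phi^+}~\sum_{n_\alpha(\lambda)<k\leq n_\alpha(\mu)}\nu_p(k). \]
In particular, $\jh(\lambda)$ depends only on the integers $\lfloor n_\alpha(\lambda)/p\rfloor$, and it is a weakly increasing function of them.
\end{Theorem}
\begin{proof}
Insert the bound of Proposition \ref{prop:u}(b) into Proposition \ref{prop:key} and add $\sum_\alpha\nu_p(n_\alpha(\mu))$ to both sides. A root with $n_\alpha(\lambda)<n_\alpha(\mu)$ contributes $\sum_{n_\alpha(\lambda)\leq k\leq n_\alpha(\mu)}\nu_p(k)$ to the right hand side. Any other root contributes $\nu_p(n_\alpha(\lambda))$. This gives the inequality. The double sum vanishes if $\lfloor n_\alpha(\mu)/p\rfloor\leq\lfloor n_\alpha(\lambda)/p\rfloor$ for all $\alpha$.
\end{proof}

\begin{Corollary}\label{cor:wall}
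Let $\lambda\in C\cap X$, let $x\in\Wa^+$ and let $s$ be a simple reflection with $x<xs\in\Wa^+$. Write $xsx^{-1}=s_{\beta,m}$, and let $\mu\in\overline C\cap X$ have stabilizer $\{1,s\}$. Then
\[ j(x\cdot\lambda)\leq j(xs\cdot\lambda)=j(x\cdot\mu)+\nu_p(mp)\leq j(x\cdot\lambda)+\nu_p(mp). \]
\end{Corollary}
\begin{proof}
The only hyperplane between $x\cdot\lambda$ and $xs\cdot\lambda$ is $n_\beta=mp$, and $n_\beta(x\cdot\lambda)<mp<n_\beta(xs\cdot\lambda)$. The two inequalities follow by applying Theorem \ref{thm:comparison} in both directions. The integers $\lfloor n_\alpha/p\rfloor$ agree at $xs\cdot\lambda$ and $x\cdot\mu$, so $j(xs\cdot\lambda)=\jh(x\cdot\mu)=j(x\cdot\mu)+\nu_p(mp)$.
\end{proof}

We turn to the layers. Let $\lambda,\mu\in X^+$ be such that $\mu$ lies in the closure of the facet containing $\lambda$, and let $\gamma$ be the dominant conjugate of $\mu-\lambda$. Let $\cT$ be the translation functor from the linkage class of $\lambda$ to that of $\mu$. It tensors with $\DZ(\gamma)$ and then projects to a direct summand, and it is defined both over $\Zp$ and over $\F$; see \cite[Section 5]{And83} and \cite[II.7.6]{Jan}. Over $\F$, we have $\cT\Delta(\lambda)\cong\Delta(\mu)$ and $\cT\nabla(\lambda)\cong\nabla(\mu)$ by \cite[II.7.11]{Jan}.

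The compatibility of Jantzen filtrations with translation goes back to Andersen \cite{And83}; see also \cite[Lemma 5.2 and Remark 5.3]{Gru}. The version that we need follows quickly from Proposition \ref{prop:u}. We set $\Delta(\mu)^i=\Delta(\mu)$ for $i<0$.

\begin{Lemma}\label{lem:translation}
For $\lambda$ and $\mu$ as above, let $r=\sum_{\alpha\in I(\mu-\lambda)}\nu_p(n_\alpha(\mu))$. Then the isomorphism $\cT\Delta(\lambda)\cong\Delta(\mu)$ takes $\cT(\Delta(\lambda)^i)$ to $\Delta(\mu)^{i-r}$ for all $i\geq0$.
\end{Lemma}
\begin{proof}
If $p$ divides $n_\alpha(\lambda)$, then $n_\alpha(\mu)=n_\alpha(\lambda)$. Hence $r=-\nu_p(\kappa_\lambda^\mu)$. The lattices $\cT\DZ(\lambda)\subseteq\cT\NZ(\lambda)$ span the simple $\g$-module generated by $u=u_\lambda^\mu$, which we identify with $V(\mu)$ via $u\mapsto v_\mu$. Their reductions are $\Delta(\mu)$ and $\nabla(\mu)$. By Nakayama's lemma and duality, they are scalar multiples of $\DZ(\mu)$ and $\NZ(\mu)$.

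We read off the scalars from the $\mu$-weight spaces. The lattice $\cT\NZ(\lambda)$ is the intersection of $V(\mu)$ with $\NZ(\lambda)\otimes\DZ(\gamma)$, so its $\mu$-weight space is $\Zp u$. The lattice $\cT\DZ(\lambda)$ is the orthogonal projection of $\DZ(\lambda)\otimes\DZ(\gamma)$ to $V(\mu)$. The inner products of $u$ with this tensor product form the ideal $\Zp$, so the $\mu$-weight space of the projection is $\Zp\cdot u/(u,u)=p^r\Zp u$. By exactness,
\[ \cT\big(\DZ(\lambda)\cap p^i\NZ(\lambda)\big)=p^r\big(\DZ(\mu)\cap p^{i-r}\NZ(\mu)\big), \]
and the claim follows upon reduction modulo $p$.
\end{proof}

\begin{Remark}\label{rem:layers}
In the setting of Corollary \ref{cor:wall}, we can apply Lemma \ref{lem:translation} to $x\cdot\lambda$ and to $xs\cdot\lambda$. Together with \cite[II.7.15]{Jan}, this gives
\[ [\Delta(xs\cdot\lambda):L(y\cdot\lambda)]_q=q^{\nu_p(mp)}\cdot[\Delta(x\cdot\lambda):L(y\cdot\lambda)]_q \]
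for all $y\in\Wa^+$ with $y<ys\in\Wa^+$. So there is a recursion for the layers on the composition factors that survive translation to the wall. We will see in Section \ref{sec:example} that it has no extension to all composition factors that is uniform in $p$.
\end{Remark}

\section{The length formula}\label{sec:length}

We begin with the upper bound. The proof follows Andersen's argument in \cite[Remark 5.13]{Gru}, with a smaller multiple of the inverse map in rank one.

\begin{Proposition}\label{prop:upper}
For all $\lambda\in X^+$, we have $\jh(\lambda)\leq\sum_{\alpha\in\Phi^+}\lfloor\log_pn_\alpha(\lambda)\rfloor$.
\end{Proposition}
\begin{proof}
We work over $\Zp$. Let $B$ be the negative Borel subgroup and $H^i(\eta)=R^i\ind_B^G\eta$. Then $H^0(\lambda)\cong\NZ(\lambda)$ and $H^{|\Phi^+|}(w_0\cdot\lambda)\cong\DZ(\lambda)$. We recall the following from \cite[II.8.15--16]{Jan}. Let $\beta\in\Pi$, let $P$ be the corresponding minimal parabolic subgroup, and let $\eta\in X$ with $k=n_\beta(\eta)>0$. The $P$-modules
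\[ M=R^1\ind_B^P(s_\beta\cdot\eta)\qquad\text{and}\qquad N=\ind_B^P\eta \]
are free of rank $k$ over $\Zp$, and they satisfy $R^i\ind_P^GM\cong H^{i+1}(s_\beta\cdot\eta)$ and $R^i\ind_P^GN\cong H^i(\eta)$. Furthermore, there is a $P$-homomorphism $\theta\colon M\to N$ whose matrix in suitable bases is diagonal, with entries $\binom{k-1}{i}$ for $0\leq i<k$.

Put $c_k=\lcm(1,\ldots,k)/k$. The identity
\[ \frac1{k\binom{k-1}i}=\int_0^1t^i(1-t)^{k-1-i}\,dt \]
shows that $\binom{k-1}i$ divides $c_k$, because the integrand is an integer polynomial of degree $k-1$. Hence $c_k\theta^{-1}$ is a $P$-homomorphism $N\to M$. It follows that multiplication by $c_k$ on $H^i(\eta)$ factors through $H^{i+1}(s_\beta\cdot\eta)$.

Now apply this successively along a reduced expression for $w_0$, starting from $\eta=\lambda$ and $i=0$. The values of $k$ that occur are the $n_\alpha(\lambda)$, one for each $\alpha\in\Phi^+$. So multiplication by $\prod_\alpha c_{n_\alpha(\lambda)}$ on $\NZ(\lambda)$ factors through $\DZ(\lambda)$. As $\nu_p(c_k)=\lfloor\log_pk\rfloor-\nu_p(k)$, the claim follows from Lemma \ref{lem:factor}.
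\end{proof}

We need two lower bounds. The first compares $\lambda$ with a single auxiliary weight.

\begin{Lemma}\label{lem:lower1}
For all $\lambda,\mu\in X^+$, we have $\jh(\lambda)\geq\sum_{\alpha\in\Phi^+}\nu_p\big(\min\{n_\alpha(\lambda),n_\alpha(\mu)\}\big)$. In particular, for $r\geq0$,
\[ \jh(\lambda)\geq r\cdot\big|\{\alpha\in\Phi^+\mid n_\alpha(\lambda)\geq p^r\langle\rho,\alpha^\vee\rangle\}\big|. \]
\end{Lemma}
\begin{proof}
Proposition \ref{prop:u}(c) with $\Sigma=\Pi$ gives $d_\mu^\lambda\leq j(\mu)$. Hence $j(\lambda)+\nu_p(\kappa_\lambda^\mu)\geq0$ by Proposition \ref{prop:key}, and this is the first inequality. For the second, take $\mu=(p^r-1)\rho$.
\end{proof}

When the coordinates of $\lambda$ have different orders of magnitude, we use a chain of weights, one for each power of $p$. For $\alpha\in\Phi^+$, let
\[ y_\alpha=1+\frac{\max_\beta\,\langle\lambda,\beta^\vee\rangle}{h-1}\qquad\text{and}\qquad r_\alpha=\lfloor\log_py_\alpha\rfloor, \]
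where $\beta$ runs over the simple roots in the support of $\alpha$. Thus $r_\alpha$ is the maximum of the $r_\beta$ over this support.

\begin{Lemma}\label{lem:lower2}
For all $\lambda\in X^+$, we have $\jh(\lambda)\geq\sum_{\alpha\in\Phi^+}r_\alpha$.
\end{Lemma}
\begin{proof}
For $r\geq0$, define $\lambda_r\in X^+$ by
\[ n_\beta(\lambda_r)=\begin{cases}(h-1)p^{r_\beta}-(h-2)p^r&\text{if }r\leq r_\beta,\\ p^r&\text{if }r\geq r_\beta\end{cases} \]
for $\beta\in\Pi$. The weight $\lambda-\lambda_0$ is dominant, so $\jh(\lambda)\geq\jh(\lambda_0)$ by Theorem \ref{thm:comparison}.

Fix $r\geq1$, and put $\Sigma=\{\beta\in\Pi\mid r_\beta<r\}$ and $\delta=p^r-p^{r-1}$. In passing from $\lambda_{r-1}$ to $\lambda_r$, the number $n_\beta$ increases by $\delta$ for $\beta\in\Sigma$ and decreases by $(h-2)\delta$ for the other simple roots. If $r_\alpha<r$, then $\alpha\in\Z\Sigma$ and $n_\alpha$ increases. If $r_\alpha\geq r$, then $\alpha^\vee$ is a sum of at most $h-1$ simple coroots, at least one of which does not come from $\Sigma$, so $n_\alpha$ does not increase. Therefore Proposition \ref{prop:u}(c) and \eqref{eq:Steinberg} give $d_{\lambda_r}^{\lambda_{r-1}}\leq j_\Sigma(\lambda_r)=0$, and Proposition \ref{prop:key} becomes
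\[ j(\lambda_r)\leq j(\lambda_{r-1})+\sum_{\alpha\,:\,r_\alpha\geq r}\Big(\nu_p\big(n_\alpha(\lambda_{r-1})\big)-\nu_p\big(n_\alpha(\lambda_r)\big)\Big). \]
Summing over $1\leq r\leq\max_\beta r_\beta$ and using $j\geq0$, we obtain $\jh(\lambda_0)\geq\sum_\alpha\nu_p\big(n_\alpha(\lambda_{r_\alpha})\big)$. It remains to note that $n_\alpha(\lambda_{r_\alpha})=p^{r_\alpha}\langle\rho,\alpha^\vee\rangle$.
\end{proof}

\begin{Theorem}[Length formula]\label{thm:length}
For all $\lambda\in X^+$, we have
\[ 0\leq\sum_{\alpha\in\Phi^+}\lfloor\log_pn_\alpha(\lambda)\rfloor-\jh(\lambda)\leq|\Phi^+|\cdot\lceil2\log_p(h-1)\rceil. \]
Moreover,
\[ j(\lambda)=\sum_{\alpha\in\Phi^+}\Big(\lfloor\log_pn_\alpha(\lambda)\rfloor-\nu_p\big(n_\alpha(\lambda)\big)\Big) \]
in each of the following cases:
\begin{enumerate}
\item[(a)] no $n_\alpha(\lambda)$ with $\alpha\in\Phi^+$ lies in an interval $[\,p^r,(h-1)^2p^r)$ with $r\geq1$;
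\item[(b)] there is an $r\geq0$ with $p^r\leq n_\alpha(\lambda)<p^{r+1}$ for all $\alpha\in\Phi^+$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The first inequality is Proposition \ref{prop:upper}. For $\beta$ in the support of $\alpha$, we have $n_\beta(\lambda)\leq(h-1)y_\alpha$, and so $n_\alpha(\lambda)\leq(h-1)^2y_\alpha$. Hence $\lfloor\log_pn_\alpha(\lambda)\rfloor\leq r_\alpha+\lceil2\log_p(h-1)\rceil$, and the second inequality follows from Lemma \ref{lem:lower2}.

In case (a), if $r=\lfloor\log_pn_\alpha(\lambda)\rfloor\geq1$, then $n_\alpha(\lambda)\geq(h-1)^2p^r$ and therefore $r_\alpha\geq r$. So the bounds in Proposition \ref{prop:upper} and Lemma \ref{lem:lower2} coincide. In case (b), we have $n_\alpha(\lambda)\geq p^r\langle\rho,\alpha^\vee\rangle$ for all $\alpha\in\Phi^+$, and Lemma \ref{lem:lower1} gives $\jh(\lambda)\geq r|\Phi^+|$.
\end{proof}

In the lowest $p^2$-alcove, Proposition \ref{prop:upper} and Lemma \ref{lem:lower1} take the following form. The value $|\Phi^+|$ is the one that Kazhdan-Lusztig theory predicts for generic weights, but our proof does not use Lusztig's character formula.

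\begin{Corollary}\label{cor:lowest}
Let $\lambda\in X^+$ be $p$-regular with $n_\alpha(\lambda)<p^2$ for all $\alpha\in\Phi^+$. Then
\[ \big|\{\alpha\in\Phi^+\mid n_\alpha(\lambda)>p\langle\rho,\alpha^\vee\rangle\}\big|\leq j(\lambda)\leq\big|\{\alpha\in\Phi^+\mid n_\alpha(\lambda)>p\}\big|. \]
In particular, $j(\lambda)\leq|\Phi^+|$, with equality if and only if $\lambda-p\rho+\rho$ is dominant.
\end{Corollary}

\begin{Remark}\label{rem:sharp}
Let $p\geq h$. The alcove $C+p\rho$ lies in the lowest $p^2$-alcove, and $j=|\Phi^+|$ on it by Corollary \ref{cor:lowest}. A minimal gallery from $C$ to $C+p\rho$ crosses $\sum_\alpha\langle\rho,\alpha^\vee\rangle$ walls, each with $\nu_p(mp)=1$. So the second inequality of Corollary \ref{cor:wall} is an equality at exactly $|\Phi^+|$ of these walls, and the first is an equality at all the others.
\end{Remark}

\section{A counterexample}\label{sec:example}

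Let $G=\mathrm{SL}_n$ with $n\geq4$ and $p\geq h=n$. We number the simple roots $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ and the fundamental weights $\omega_i$ as usual, and write $e_i=e_{\alpha_i}$ and $f_i=f_{\alpha_i}$. Fix positive integers $a,b,c$ with $a+b+c<p$, and put
\[ k=pa-1,\qquad l=pb,\qquad m=pc-1, \]
\[ \lambda=k\omega_1+l\omega_2+m\omega_3,\qquad\mu=\lambda-\alpha_1-\alpha_2-\alpha_3. \]
We first compute with these singular weights and then translate to regular ones.

\begin{Lemma}\label{lem:example}
We have
\[ [\Delta(\lambda):L(\mu)]_q=\begin{cases}q+q^3&\text{if }p\nmid a+2b+c,\\ 2q^2&\text{if }p\mid a+2b+c.\end{cases} \]
In the second case, $\Delta(\lambda)^2/\Delta(\lambda)^3$ is not semisimple.
\end{Lemma}
\begin{proof}
Write $v=v_\lambda$. The weight space $\DZ(\lambda)_\mu$ is spanned by
\[ z_1=f_1f_3f_2v,\qquad z_2=f_1f_2f_3v,\qquad z_3=f_3f_2f_1v,\qquad z_4=f_2f_1f_3v. \]
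By contravariance, the inner product of two such monomials is $\prod_{i=1}^3(\langle\lambda,\alpha_i^\vee\rangle+\delta_i)$, where $\delta_i$ counts the $i'=i\pm1$ such that $f_{i'}$ stands to the right of $f_i$ in both monomials. The Gram matrix is therefore
\[ \begin{pmatrix}
(k+1)l(m+1)&(k+1)lm&kl(m+1)&klm\\
(k+1)lm&(k+1)(l+1)m&klm&k(l+1)m\\
kl(m+1)&klm&k(l+1)(m+1)&k(l+1)m\\
klm&k(l+1)m&k(l+1)m&k(l+2)m
\end{pmatrix}. \]
Its determinant is
\[ k^2m^2\,l\,(k+l+1)(l+m+1)(k+l+m+2)=k^2m^2\cdot p^4\cdot b(a+b)(b+c)(a+b+c), \]
which has valuation $4$. In particular, the $z_i$ form a basis.

Modulo $p$, the vectors $z_1$ and $z=z_2-z_3$ lie in the radical of the form, while $z_2,z_4$ have Gram matrix $\left(\begin{smallmatrix}0&1\\1&2\end{smallmatrix}\right)$. So $z_2,z_4$ span a unimodular orthogonal summand. Its complement has a basis obtained from $z_1,z$ by adding elements of $p\Zp z_2+p\Zp z_4$, and this change does not affect the Gram matrix of $z_1,z$ modulo $p^2$. We have
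\[ (z_1,z_1)=p^3abc,\qquad(z_1,z)=l(m-k)=p^2b(c-a), \]
\[ (z,z)=(l+1)\big((k+1)m+k(m+1)\big)-2klm\equiv-p(a+2b+c)\pmod{p^2}. \]
Hence the elementary divisors are $1,1,p,p^3$ if $p\nmid a+2b+c$, and they are $1,1,p^2,p^2$ otherwise.

Next we claim that $L(\mu)$ is the only composition factor of $\Delta(\lambda)^1$ that has $\mu$ as a weight. Any other one is of the form $L(\eta)$, with $\eta=\lambda-\sum_{i\in S}\alpha_i$ for a proper subset $S$ of $\{1,2,3\}$. If $2\notin S$, then $\DZ(\lambda)_\eta$ is generated by a vector of norm $1$, $k$, $m$ or $km$, so $\Delta(\lambda)^1_\eta=0$. Hence $2\in S$. For $i\in\{1,3\}\setminus S$, the number $\langle\eta,\alpha_i^\vee\rangle$ is then $pa$ or $pc$, so $f_i$ annihilates the highest weight vector of $L(\eta)$. As $f_1$ and $f_3$ commute, it follows that $L(\eta)_\mu=0$, which proves the claim. Consequently, $[\Delta(\lambda)^i:L(\mu)]=\dim\Delta(\lambda)^i_\mu$ for $i\geq1$, and we obtain the stated polynomials.

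Finally, suppose that $p\mid a+2b+c$. The image $\bar z$ of $z$ lies in $\Delta(\lambda)^1_\mu=\Delta(\lambda)^2_\mu$. If $\Delta(\lambda)^2/\Delta(\lambda)^3$ were semisimple, then by the claim its $\mu$-weight space would consist of highest weight vectors, and so $e_1\bar z\in\Delta(\lambda)^3$. However,
\[ e_1z=(k+1)f_2f_3v-kf_3f_2v\equiv f_3f_2v\pmod p. \]
The vectors $f_3f_2v$ and $f_2f_3v$ span $\DZ(\lambda)_{\mu+\alpha_1}$, and their Gram determinant $lm(l+m+1)$ has valuation $2$. Thus $e_1\bar z\neq0$ and $\Delta(\lambda)^3_{\mu+\alpha_1}=0$, a contradiction.
\end{proof}

Let $x,y\in\Wa^+$ be such that the upper closures of $x\cdot C$ and $y\cdot C$ contain $\lambda$ and $\mu$, respectively.

\begin{Theorem}\label{thm:counterexample}
We have $\ell(x)-\ell(y)=3$. For every $\sigma\in C\cap X$,
\[ [\Delta(x\cdot\sigma):L(y\cdot\sigma)]_q=\begin{cases}q+q^3&\text{if }p\nmid a+2b+c,\\ 2q^2&\text{if }p\mid a+2b+c,\end{cases} \]
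and in the second case $\Delta(x\cdot\sigma)^2/\Delta(x\cdot\sigma)^3$ is not semisimple. If $p>2n$ and $(a,b,c)=\big(1,\frac{p-3}2,2\big)$, then we are in the second case and $x\cdot C$ lies in the Jantzen region.
\end{Theorem}
\begin{proof}
Apply Lemma \ref{lem:translation} to the translation functor $\cT$ from $x\cdot\sigma$ to $\lambda$. The shift $r$ is zero, since $\lambda$ lies in the upper closure of $x\cdot C$. Hence $\cT$ takes the $i$-th layer of $\Delta(x\cdot\sigma)$ to the $i$-th layer of $\Delta(\lambda)$. The weights $\mu$ and $\lambda$ are linked by Lemma \ref{lem:example}. By \cite[II.7.15]{Jan}, the functor $\cT$ sends $L(y\cdot\sigma)$ to $L(\mu)$, and it sends every other simple module to zero or to a simple module different from $L(\mu)$. In particular, it preserves semisimplicity. The statements about the layers now follow from Lemma \ref{lem:example}.

We have $\ell(x)-\ell(y)=\sum_\alpha\big(\lceil n_\alpha(\lambda)/p\rceil-\lceil n_\alpha(\mu)/p\rceil\big)$. On the roots $\alpha_1$, $\alpha_2$, $\alpha_3$, $\alpha_1+\alpha_2$, $\alpha_2+\alpha_3$ and $\alpha_1+\alpha_2+\alpha_3$, the values of $n_\alpha(\lambda)$ are
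\[ pa,\quad pb+1,\quad pc,\quad p(a+b)+1,\quad p(b+c)+1,\quad p(a+b+c)+1. \]
The values of $n_\alpha(\mu)$ are smaller by $1,0,1,1,1,2$, respectively, so the last three roots contribute $1$ each and the first three contribute $0$. The only other positive roots with $n_\alpha(\lambda)\neq n_\alpha(\mu)$ are $\varepsilon_1-\varepsilon_i$ and $\varepsilon_4-\varepsilon_i$ with $i\geq5$. For these, the two values are consecutive integers congruent to $i-4$ and $i-3$ modulo $p$, so they contribute $0$.

For the highest root $\alpha$, we have $n_\alpha(\lambda)=p(a+b+c)+n-3$, so $n_\alpha<p(a+b+c+1)$ on $x\cdot C$. For the given triple, $a+2b+c=p$ and $a+b+c+1=\frac{p+5}2$. The latter is at most $p-n+2$ when $p>2n$.
\end{proof}

The occurrence of $L(y\cdot\sigma)$ in layer $2$ violates the parity condition recalled in the introduction. So Jantzen's conjecture fails in the Jantzen region of $\mathrm{SL}_n$ for all $n\geq4$ and $p>2n$. The first instance of our family is $\mathrm{SL}_4$ with $p=11$ and $\lambda=10\omega_1+44\omega_2+21\omega_3$.

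\begin{Remark}
The elements $x$ and $y$ depend on $(a,b,c)$ and $n$, but not on $p$. Let $p_0>2n$ be a prime and $(a,b,c)=\big(1,\frac{p_0-3}2,2\big)$. Then the polynomial in Theorem \ref{thm:counterexample} is $2q^2$ for $p=p_0$, and it is $q+q^3$ for every $p>p_0$. For all these primes, every hyperplane $n_\beta=ip$ between $C$ and $x\cdot C$ has $\nu_p(ip)=1$, so Gruber's recursion produces the same element $\JSF_x$. Therefore the layers are not determined by $x$, $y$ and the valuations that enter this recursion.
\end{Remark}

\begin{Remark}
The Gram matrix in Lemma \ref{lem:example} is that of the Verma module for $\mathfrak{sl}_4$ with highest weight $-\omega_1-\omega_3+t(a\omega_1+b\omega_2+c\omega_3)$, evaluated at $t=p$. In characteristic zero, the Jantzen conjectures for Verma modules hold for regular dominant directions of deformation \cite{BB,Wil}, but they can fail for other regular directions \cite[Section 8]{Wil}. The direction $(a,b,c)$ is dominant. However, the computation above only sees it modulo $p$, and the Jantzen region is large enough to contain dominant directions with $a+2b+c\equiv0$.
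\end{Remark}

\end{document}
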